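# STFT Phase Retrieval from 2N Measurements: Sharp Uniqueness Guarantees and Recovery without Prior Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ptychography and audio processing both require a signal to be reconstructed from the magnitude of its Short-Time Fourier Transform (STFT). We determine how many such measurements are needed. For every non-vanishing window of length at most $N/2$ and every amount of overlap, an explicit set of exactly $2N$ measurements identifies almost all complex signals of length $N$ up to a global phase. No smaller set can do so. Earlier guarantees used roughly $3N$ to $4N$ measurements or more. We obtain the same count for the periodic STFT. We then study the semidefinite program STliFT, and prove a long-signal form of a conjecture of Jaganathan, Eldar and Hassibi for almost every window.

## I. Introduction

Many detectors record the intensity of a Fourier transform and lose its phase. A common remedy is to record the intensities of overlapping sections of the signal, that is, its STFT magnitude. The first uniqueness results for this problem assumed that some samples are known [2], or that the window advances one sample at a time [3]. Jaganathan, Eldar and Hassibi [1] removed both assumptions for almost all signals. For a window of length $W$ advancing by $L<W$ samples, their theorem uses $2W$ measurements per section, or about $2NW/L$ in total.

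Later work reduced this number [4], [5]. The best count known to us is that of Bendory, Cheng and Edidin [5], which is between roughly $3N$ and $4N$ for a generic window in the periodic model. When the measurement vectors may be chosen freely, $2N$ of them suffice [7]–[9], and Xu [10] recently proved that $2N-1$ never do. This leaves open whether the STFT structure costs any additional measurements.

We make two contributions.

*(i) Uniqueness guarantees:* The STFT structure costs nothing. Under the hypotheses of [1] on the window, $2W$ measurements per section can be replaced by $2L$, and a fixed subset of exactly $2N$ of these is enough (Theorem III.1). The number $2N$ is optimal, and so is $2L$ for long signals (Corollary III.1). The count $2N$ also holds in the periodic model (Theorem III.2).

*(ii) Recovery guarantees:* It was conjectured in [1] that STliFT recovers most signals from $4L$ measurements per section when $2L\le W$. For $L\geq 2$, the proof given there needs known samples. We show that, for a fixed window and without known samples, the failure probability decays exponentially in $N$ (Theorem IV.1). This holds for almost every window with $4L$ measurements per section, and for every non-vanishing window with $2W-1$.

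Both contributions rest on one construction of dual certificates, which adapts two ideas from the rigidity theory of bar frameworks. The first is Connelly's theorem that a stress matrix of maximal rank forces generic uniqueness [11]. The second is the principle that a vertex split preserves global rigidity if the framework can be infinitesimally rigid with the two new vertices coincident. It is due to Connelly and to Cruickshank, Jackson and Tanigawa; see [12] and [13, Section 2.4.3]. Our main task is to show that the analogous reduction can be carried through an entire STFT with only one spare measurement.

Section II fixes the model. Sections III and IV present the uniqueness and recovery guarantees, and Section V lists open questions. Complete proofs are in the Appendix.

## II. Problem Setup

We use the model of [1]. Let $x=(x[0],\dots,x[N-1])\in\mathbb C^N$. Let $w=(w[0],\dots,w[W-1])$ be a window, extended by zero, and put $\omega=e^{2\pi i/N}$. The STFT with shift $L$ consists of the linear functionals

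$$\phi_{m,r}(x)=\sum_{n=0}^{N-1}x[n]\,w[rL-n]\,\omega^{-mn},\qquad 0\le r\le R-1, \tag{1}$$

where $R=\lceil (N+W-1)/L\rceil$. Thus short-time section $r$ covers the indices of $[0,N-1]$ that lie in $[rL-W+1,rL]$. The measurements are $|\phi_{m,r}(x)|^2$ for $1\le m\le M$. In the *periodic* model of [5], the index $rL-n$ is read modulo $N$, and $0\le r<N/\gcd(L,N)$.

The window is *non-vanishing* if its $W$ entries are all non-zero. A set of measurements *identifies* $x$ if every $y\in\mathbb C^N$ with the same measurements equals $e^{i\theta}x$ for some real $\theta$. "Almost all" refers to Lebesgue measure.

Our optimality statements use the following lower bound.

**Theorem II.1** (Xu [10, Main Theorem])**.** *Let $N\ge2$. The signals in $\mathbb C^N$ that are identified by the magnitudes of any fixed family of at most $2N-1$ linear functionals form a set of measure zero.*

## III. Uniqueness Guarantees

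Table I compares the closest earlier results with ours.

| Model | Assumptions | Measurements | Source |
|---|---|---|---|
| Aperiodic | $w$ non-vanishing, $L<W\le N/2$ | $2W$ per section | [1] |
| Aperiodic | $w$ non-vanishing, $2L\le W\le N/2$, and $\lfloor L/2\rfloor+1$ known samples if $L\geq2$ | $4L$ per section | [1] |
| Aperiodic | $w$ non-vanishing, $L<W\le N/2$ | at most $2L$ per section, $2N$ in total | This work |
| Periodic | $w$ generic | $2(2W-1)+\lceil(4-\frac1\alpha)(N-W-\alpha)\rceil$ | [5] |
| Periodic | $w$ non-vanishing, $\alpha<W\le (N+1)/2$ | $2N$ | This work |
| Periodic | $w$ generic, $\alpha<W\le N$, $2\alpha<N$ | $2N$ | This work |

*Table I. Measurements that identify almost all signals. Here $\alpha=\gcd(L,N)$.*

### A. Aperiodic STFT

Bendory, Edidin and Eldar [4, Section IV] showed that $4L-1$ measurements of a generic section determine $L$ consecutive unknown samples once the others are known. The bound in [5] applies this section by section. With only $2L$ measurements, a section generally leaves several candidates for its new samples, and these choices accumulate along the signal. We show that a single further measurement eliminates all of them.

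Put $K=\lceil (N-1)/L\rceil$ and $d_0=N-1-(K-1)L$, so that $1\le d_0\le L$. Let $\Omega$ consist of the following measurements:

- $m=1$ in section $0$;
- $1\le m\le 2L$ in each of the sections $1,\dots,K-1$;
- $1\le m\le 2d_0$ in section $K$;
- $m=2d_0+1$ in section $K$ if $d_0<L$, or $m=1$ in section $R-1$ if $d_0=L$.

This set has $1+2(N-1)+1=2N$ elements. It does not depend on the entries of $w$.

**Theorem III.1.** *The STFT magnitude identifies almost all signals whenever*

1. *$w$ is non-vanishing,*
2. *$L<W\le N/2$,*
3. *$2L\le M\le N$.*

*In fact, the $2N$ measurements in $\Omega$ already identify almost all signals.*

*Proof.* We give the outline here and the details in Sections VI–VIII.

It suffices to find one signal at which the linearized problem is uniquely solvable and a dual certificate exists (Lemma VI.1). Under a first-order condition, we may look for this signal on the hyperplane where one measurement vanishes (Lemma VI.2).

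Setting $L$ measurements of the last section to zero eliminates its $L$ new samples. A remaining measurement of that section then becomes an additional measurement of the earlier samples. We show that it can serve as the spare measurement for the preceding section. Repeating this step reduces the problem to a signal of length one. ∎

For $L\ge2$, the proof allows arbitrary distinct frequencies, chosen separately in each section. In particular, a $2L$ point DFT of each section suffices, however long the window is.

**Corollary III.1.** *Under conditions 1 and 2, the least number of STFT magnitudes that identify almost all signals is $2N$. If also $N\ge 2L(W+L)$, then almost all signals are identified when $M\ge 2L$, and almost none are identified when $M<2L$.*

*Proof.* Combine Theorems II.1 and III.1. For the last statement, note that $(2L-1)R\le(2-\frac1L)(N+W+L)<2N$. ∎

### B. Periodic STFT

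The periodic model has no truncated section from which to start. We start instead from one section whose whole autocorrelation is measured, and the total is unchanged.

**Theorem III.2.** *Let $\alpha=\gcd(L,N)$. There is an explicit set of $2N$ periodic STFT magnitudes, depending only on $N$, $L$ and $W$, that identifies almost all signals*

1. *for every non-vanishing window, if $\alpha<W\le (N+1)/2$;*
2. *for almost every window, if $\alpha<W\le N$ and $2\alpha<N$.*

*Proof.* See Section IX. ∎

By Theorem II.1, this count is optimal. Bendory and Edidin [6] asked whether a subset of the $N^2$ vectors of a Gabor frame suffices to recover all signals, or generic signals. The case $L=1$, $W=N\geq3$ gives the smallest such subset for generic signals and windows.

## IV. Recovery Guarantees

STliFT [1], [14] applies the lifting approach of [15] to the STFT. Given the measurements of $x_0$, it solves

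$$\min\ \operatorname{trace}X\quad\text{subject to}\quad X\succeq0,\quad \phi_{m,r}X\phi_{m,r}^*=|\phi_{m,r}(x_0)|^2 \tag{2}$$

for $1\le m\le M$ and $0\le r\le R-1$, where functionals are written as row vectors.

Conjecture IV.1 of [1] asserts that $x_0x_0^*$ is the unique solution for most $x_0$, provided $w$ is non-vanishing, $2L\le W\le N/2$ and $4L\le M\le N$. It is proved there when $L=1$, and when the first $\lfloor L/2\rfloor+1$ samples are supplied to the program. We interpret "most" through the Gaussian model used in the simulations of [1].

**Theorem IV.1.** *Let $2L\le W$. There is a set $\mathcal E\subset\mathbb C^W$ of measure zero with the following property. For each non-vanishing window $w$ there are $c>0$ and $N_0$ such that, if $N\ge N_0$ and either*

1. *$2W-1\le M\le N$, or*
2. *$4L\le M\le N$ and $w\notin\mathcal E$,*

*then, for $x_0$ with i.i.d. standard complex normal entries, $x_0x_0^*$ is the only feasible matrix of (2) with probability at least $1-e^{-cN}$.*

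*Proof.* Our certificates are positive semidefinite, and they exist on an open set of short signal segments. A long random signal contains such a segment with high probability. The program is exact on that segment, which then takes over the role of the known samples in [1]. Section X has the details. ∎

When $W=2L$, the first case covers every window and every $M$ in the conjecture. The constants depend on $w$ and $L$, and we do not estimate them. The theorem therefore says nothing about windows whose length grows with $N$.

## V. Conclusions and Future Directions

We showed that $2N$ STFT magnitudes, the minimum possible for any family of linear functionals, identify almost all signals. For long signals in the aperiodic model, the transition occurs exactly at $M=2L$. We also showed that STliFT needs no prior information to recover most long signals.

Several questions remain. We do not know an efficient algorithm that recovers almost all signals from $2N$ measurements, and our results do not cover sparse signals. It would also be useful to remove the exceptional set $\mathcal E$ from Theorem IV.1, and to find how $c$ depends on the window.

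# Appendix

## VI. Certified Systems

Let $V$ be a complex inner product space of dimension $n\ge1$. A *system* $\mathcal S=(A_j)$ is a finite family of Hermitian forms $x\mapsto x^*A_jx$. A linear functional $\phi$ listed in a system stands for the form $|\phi|^2$.

- A *flex* at $x$ is a vector $h$ with $\operatorname{Re}(h^*A_jx)=0$ for all $j$. For a functional, the condition reads $\operatorname{Re}(\overline{\phi(x)}\phi(h))=0$.
- A point $x\ne0$ is *regular* if its only flexes are the real multiples of $ix$.
- A *certificate* at $x$ is a form $D\succeq0$ in the real span of $\mathcal S$ with $\ker D=\mathbb Cx$.
- The system is *certified* if some regular point has a certificate.

These notions depend only on the real span of the forms. Regular points and certificates persist when the system is enlarged. At a regular point some $x^*A_jx$ is non-zero, since $x$ is not a flex. If $n=1$, any system with a regular point is certified by $D=0$.

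"Generic" means outside a proper real algebraic subset. Regularity is the non-vanishing of some minor. Hence, if a subspace contains one regular point, its generic points are regular.

Part (b) of the next lemma is Connelly's argument [11], written for Hermitian forms.

**Lemma VI.1.** *Let $\mathcal S$ be certified.*

*(a) There is a non-empty open set $U\subset V$ such that, for every tuple of forms sufficiently close to $\mathcal S$, all points of $U$ are regular and have certificates.*

*(b) $\mathcal S$ identifies almost all $x\in V$.*

*(c) If $\mathcal S$ belongs to a family $\mathcal S_t$ depending polynomially on $t\in\mathbb R^k$, then $\mathcal S_t$ identifies almost all $x$ for generic $t$.*

*Proof.* For $x\neq0$, the vectors $A_jx$ lie in the real hyperplane $E_x=\{v:\operatorname{Im}x^*v=0\}$, and the flexes form their real orthogonal complement. So $x$ is regular exactly when these vectors span $E_x$.

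Let $x_0$ be regular, and choose $B$ such that $(A_jx_0)_{j\in B}$ is a real basis of $E_{x_0}$. Wherever the real Gram determinant of $(A_jx)_{j\in B}$ is non-zero, each $D=\sum\lambda_jA_j$ has a unique real expansion $Dx=\sum_{j\in B}\mu_jA_jx$. Put $\widehat D(x)=D-\sum_{j\in B}\mu_jA_j$. For fixed $\lambda$, this is a rational function of the real coordinates of $x$ and of the forms. Moreover,

$$\widehat D(x)x=0,\qquad\text{and}\qquad \|\widehat D(x)-D\|\le C\|Dx\|\ \text{ for $x$ near }x_0, \tag{3}$$

with $C$ independent of $D$.

Now let $D$ be a certificate at $x_0$. After a small change of $x$ and of the forms, $\widehat D(x)$ still has $n-1$ positive eigenvalues, and it annihilates $x$. This proves (a). By rationality, a generic $x$ is regular and satisfies $\ker\widehat D(x)=\mathbb Cx$.

Suppose (b) fails. The unidentified points form a semialgebraic set of positive measure, which therefore has interior. Semialgebraic choice functions exist and are $C^1$ on a dense open subset [17]. So on some open set there is a $C^1$ map $y(x)$, never a unimodular multiple of $x$, with $y^*A_jy=x^*A_jx$ for all $j$. Differentiating gives

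$$\operatorname{Re}\big((dy\,h)^*A_jy\big)=\operatorname{Re}(h^*A_jx)\quad\text{for all }h\text{ and }j.$$

Thus every real linear relation among the $A_jy$ also holds among the $A_jx$. The former span at most $2n-1$ real dimensions, and for generic $x$ the latter span exactly $2n-1$. The two spaces of relations therefore coincide. Hence $\widehat D(x)y=0$, so $y=cx$. Equality of the measurements gives $|c|=1$, a contradiction.

This argument used only that a Gram determinant and a minor of $\widehat D(x)$ do not vanish identically in $x$. Both conditions hold for generic $t$, which proves (c). ∎

The following is our analogue of the vertex splitting principle [12], [13].

**Lemma VI.2.** *Let $\phi\neq0$ be a functional with $|\phi|^2$ in the span of $\mathcal S$, and let $H=\ker\phi$. If $\mathcal S|_H$ is certified and $H$ contains a regular point of $\mathcal S$, then $\mathcal S$ is certified.*

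*Proof.* By Lemma VI.1(a), we can choose $x_0\in H$ that is regular for $\mathcal S$ and has a certificate for $\mathcal S|_H$. This certificate is the restriction of some $D$ in the span of $\mathcal S$.

Put $P=\phi^*\phi$. Since $Dx_0\perp H$, there is $g\in V$ with $Dx_0=Pg$. For $\epsilon>0$, set

$$x_\epsilon=x_0-\epsilon g,\qquad D_\epsilon=D+\epsilon^{-1}P.$$

Then $D_\epsilon x_\epsilon=-\epsilon Dg$. By (3), the form $\widehat D_\epsilon(x_\epsilon)=D_\epsilon+O(\epsilon)$ annihilates $x_\epsilon$.

The form $D$ is positive definite on $H\cap x_0^\perp$. By the Schur complement criterion, $D+tP$ is positive definite on $x_0^\perp$ for some $t$. For small $\epsilon$ we have $D_\epsilon\succeq D+tP$, so $\widehat D_\epsilon(x_\epsilon)$ has $n-1$ positive eigenvalues. It is therefore a certificate at $x_\epsilon$, which is regular for small $\epsilon$. ∎

**Lemma VI.3.** *Let $\mathcal S$ be a system on $\mathbb C^n$ with a regular point. Let $\pi:V'\to\mathbb C^n$ be linear, and let $\mathcal S'$ be a system on $V'$ containing $\mathcal S\circ\pi$. Let $H\subseteq V'$ be a subspace with $\pi H=\mathbb C^n$. If some point of $H$ has no non-zero $\mathcal S'$-flex in $\ker\pi$, then $H$ contains a regular point of $\mathcal S'$.*

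*Proof.* A generic $x\in H$ has no non-zero flex in $\ker\pi$, and $\pi x$ is regular. If $h$ is a flex at such a point, then $\pi h=it\,\pi x$ for some real $t$. So $h-itx$ is a flex in $\ker\pi$, and it vanishes. ∎

## VII. Adding One Short-Time Section

Let $\mathcal P_d$ be the space of polynomials $p=\sum p_kz^k$ of degree at most $d$. A *node* is a point of the unit circle $\mathbb T$, identified with evaluation at that point. Recall that a non-zero trigonometric polynomial of degree at most $d$ has at most $2d$ zeros on $\mathbb T$, counted with multiplicity.

We will also use the following fact. If $\zeta\in\mathbb T$ and $\psi=\sum\psi_kz^k$ is holomorphic near the closed unit disc, then

$$\operatorname{Re}\big(\overline{(z-\zeta)}\,\psi\big)=0\text{ on }\mathbb T\quad\Longrightarrow\quad\psi=ia(z-\zeta)+b(z+\zeta)\text{ with }a,b\in\mathbb R. \tag{4}$$

Indeed, the Fourier coefficients of order $k\ge2$ give $\psi_{k+1}=\bar\zeta\psi_k$. Since $\psi_k\to0$, we get $\deg\psi\le1$. Write $\psi=A(z-\zeta)+B(z+\zeta)$. The quotient $(z+\zeta)/(z-\zeta)$ runs through the imaginary axis on $\mathbb T$, so $\operatorname{Re}A=\operatorname{Im}B=0$. Note that $\psi(0)=0$ forces $\psi=0$ in (4).

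A system on $\mathcal P_d$ *pins* $p$ if the only flex $h$ at $p$ with $h(0)=0$ is $h=0$. For a functional $\ell$ on $\mathcal P_d$, write $\ell_k=\ell(z^k)$. We call $\ell$ *admissible* if $\ell_d\ne0$ and $\ell$ is not a multiple of evaluation at a point of $\mathbb T$.

**Lemma VII.1.** *Let $d\geq1$ and $\zeta\in\mathbb T$.*

*(a) Any $2d$ distinct nodes other than $\zeta$ pin $z-\zeta$.*

*(b) Let $d\ge2$. Any $2d$ distinct nodes that include $\zeta$, together with any admissible $\ell$, pin some $p$ with $p(\zeta)=0$.*

*Proof.* Let $h$ be a flex at $p$ with $h(0)=0$, and put $\tau_h=2\operatorname{Re}(\bar ph)$ on $\mathbb T$. This trigonometric polynomial has degree at most $d$ and vanishes at the nodes. In (a) it also vanishes at $\zeta$. So $\tau_h=0$, and (4) gives $h=0$.

For (b), we distinguish two cases according to whether

$$\ell_{j+1}\bar\ell_k=\ell_j\bar\ell_{k-1}\qquad\text{for all }1\le j,k\le d-1. \tag{5}$$

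*Case 1: (5) fails.* For $v=zq$ with $q\in\mathcal P_{d-2}$, the expression

$$\Delta=\ell(zv)\overline{\ell(v)}-\ell(v)\overline{\ell(v/z)}$$

is then not identically zero. Choose $q$ close to the constant $1$, so that it has no zeros in the closed disc, and such that $\Delta\ne0$. Put

$$\sigma(z)=\gamma z+\bar\gamma z^{-1}-2\operatorname{Re}(\gamma\zeta),\qquad p=\sigma v\in\mathcal P_d.$$

On $\mathbb T$ we have $\sigma=2\operatorname{Re}(\gamma(z-\zeta))$, so $p(\zeta)=0$. Choose $\gamma\in\mathbb C$ such that $\sigma$ vanishes at no other node and $\operatorname{Im}(\gamma\Delta)\ne0$.

Write $h=zf$. Then $\tau_h=2\sigma\operatorname{Re}(\bar qf)$. So $\operatorname{Re}(\bar qf)$ has $2d-1$ zeros and degree at most $d-1$, and it vanishes identically. Thus $f/q$ is holomorphic on the closed disc and imaginary on $\mathbb T$. This gives $h=itv$ with $t$ real. The flex condition for $\ell$ now reads

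$$0=t\operatorname{Im}\big(\ell(p)\overline{\ell(v)}\big)=t\operatorname{Im}(\gamma\Delta).$$

Hence $h=0$.

*Case 2: (5) holds.* By (5) and its conjugate, the matrix $(\ell_j\bar\ell_k)_{0\le j,k\le d}$ is Toeplitz except possibly for its first and last diagonal entries. Therefore

$$|\ell(p)|^2=\Lambda(|p|^2)+a|p_0|^2+b|p_d|^2,\qquad b=|\ell_d|^2-|\ell_{d-1}|^2,$$

where $a$ is real and $\Lambda$ is a real linear functional on real trigonometric polynomials.

If $b=0$, then $\rho=\ell_d/\ell_{d-1}$ lies on $\mathbb T$, and (5) with $j=d-1$ gives $\ell_k=\rho^k\ell_0$ for all $k$. This contradicts admissibility, so $b\ne0$.

The real trigonometric polynomials of degree at most $d$ that vanish at the $2d$ nodes are the multiples of a single $\tau\neq0$. Its coefficient $c$ of $z^d$ is non-zero. Take

$$p=(1-\bar\zeta z)(1+\eta z^{d-1}),$$

so that $p_0=1$ and $p_d=-\bar\zeta\eta$. By (4), the map $h\mapsto\tau_h$ is injective on $\{h\in\mathcal P_d:h(0)=0\}$ when $\eta=0$, and hence for all small $\eta$. Fix a small $\eta$ with

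$$\Lambda(\tau)+2b\operatorname{Re}(\bar p_dc)\ne0.$$

For our flex, $\tau_h=t\tau$ with $t$ real. Comparing coefficients of $z^d$ gives $h_d=tc$. The flex condition for $\ell$ is then $t\,(\Lambda(\tau)+2b\operatorname{Re}(\bar p_dc))=0$. So $t=0$ and $h=0$. ∎

We now describe a section that adds $d$ samples to $n\geq1$ earlier ones. A *block of size $d$* on $\mathbb C^{n+d}$, with a finite node set $\mathcal Z\subset\mathbb T$, is a family $\mathcal B=(\phi_z)_{z\in\mathcal Z}$ of the form

$$\phi_z(x)=\psi_z(x[0],\dots,x[n-2])+p_x(z),\qquad p_x(z)=\sum_{k=0}^dc_k\,x[n-1+k]\,z^k. \tag{6}$$

Here every $c_k$ is non-zero, and the $\psi_z$ are arbitrary functionals. For a non-vanishing window, a section that covers $n-1,\dots,n+d-1$ and no larger index is a block, up to unimodular factors. Its nodes are $z=\omega^{-m}$.

The map $x\mapsto p_x$ identifies the subspace $x[0]=\dots=x[n-2]=0$ with $\mathcal P_d$. A functional is *admissible for $\mathcal B$* if its restriction to this subspace is admissible.

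Let $C\subseteq\mathcal Z$ have $d+1$ elements. Since Vandermonde matrices are invertible, there is a unique combination $\ell_C$ of $(\phi_z)_{z\in C}$, up to scale, that does not involve the $d$ new samples. All $d+1$ coefficients of this combination are non-zero, and $\ell_C$ involves $x[n-1]$.

**Lemma VII.2.** *Let $\mathcal S$ be a system on $\mathbb C^n$ with a regular point, and let $\mathcal B$ be a block of size $d$ with $|\mathcal Z|\ge2d$. Then $\mathcal S\cup\mathcal B$ has a regular point. Suppose further that $\mathcal S\cup\{\ell_C\}$ is certified for some $C$.*

*(a) If $|\mathcal Z|\ge2d+1$, then $\mathcal S\cup\mathcal B$ is certified.*

*(b) If $|\mathcal Z|=2d$ and $d\ge2$, then $\mathcal S\cup\mathcal B\cup\{\ell\}$ is certified for every $\ell$ admissible for $\mathcal B$.*

*Proof.* Let $\pi$ be the projection onto the first $n$ samples. Its kernel corresponds to $\{h\in\mathcal P_d:h(0)=0\}$. The first assertion follows from Lemma VII.1(a), with $\zeta\notin\mathcal Z$, and Lemma VI.3.

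Let $\mathcal S'$ be the system in (a) or (b). Write $C=\{\zeta_1,\dots,\zeta_{d+1}\}$. For $0\le j\le d$, let $V_j$ be the common kernel of $\phi_{\zeta_1},\dots,\phi_{\zeta_j}$. Then $\dim V_j=n+d-j$ and $\pi V_j=\mathbb C^n$. On $V_d\cong\mathbb C^n$, the functional $\phi_{\zeta_{d+1}}$ is a non-zero multiple of $\ell_C$. So $\mathcal S'|_{V_d}$ is certified. By Lemma VI.2, it remains to find a regular point of $\mathcal S'|_{V_j}$ in $V_{j+1}$ for each $j<d$.

The vectors of $V_j$ with $x[0]=\dots=x[n-2]=0$ are given by

$$p_x=(z-\zeta_1)\cdots(z-\zeta_j)\,p,\qquad p\in\mathcal P_{d-j}.$$

Such a vector lies in $V_{j+1}$ when $p(\zeta_{j+1})=0$, and in $\ker\pi$ when $p(0)=0$. At each remaining node, $\phi_z$ is a non-zero multiple of $p(z)$. By Lemma VI.3, it suffices to pin some $p$ that vanishes at $\zeta_{j+1}$.

There are $|\mathcal Z|-j-1$ nodes other than $\zeta_1,\dots,\zeta_{j+1}$. This number is at least $2(d-j)$ in case (a), and also in case (b) when $j\ge1$. Lemma VII.1(a) then applies. In case (b) with $j=0$, use Lemma VII.1(b). ∎

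The next lemma passes the spare measurement from one section to the preceding one.

**Lemma VII.3.** *Consider two adjacent sections. Suppose the first is a block of size $L\ge2$ on $\mathbb C^n$, and the second is a block of size $d$ on $\mathbb C^{n+d}$ with at least $d+2$ nodes. Then some $\ell_C$ of the second is admissible for the first.*

*Proof.* Let $u$ and $u'$ be the shifted windows of the first and second sections. Up to scale, $\ell_C$ is the divided difference over $C$ of $z\mapsto\sum_k u'[k]x[k]z^{k-n}$. The divided difference of $1/(z-t)$ is $(-1)^d\prod_{\zeta\in C}(\zeta-t)^{-1}$. Expanding in powers of $t$, we may take

$$\ell_C(x)=\sum_{k\ge0}s_k(C)\,u'[n-1-k]\,x[n-1-k],\qquad \sum_{k\geq0} s_k(C)t^k=\prod_{\zeta\in C}\frac1{1-\bar\zeta t}.$$

For $k=0,1,2$, the value of its restriction at $z^{L-k}$ is $b_ks_k(C)$, where $b_k=u'[n-1-k]/u[n-1-k]$. Here $s_0=1$ and $b_0\ne0$. So if $\ell_C$ is not admissible, then

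$$|b_1s_1(C)|=|b_0|,\qquad b_0b_2\,s_2(C)=b_1^2\,s_1(C)^2. \tag{7}$$

Fix a set $E$ of $d+2\ge3$ nodes, and suppose (7) holds for $C=E\setminus\{\zeta\}$ for every $\zeta\in E$. Then $b_1\neq0$, and

$$s_1(C)=s_1(E)-\bar\zeta,\qquad s_2(C)=s_2(E)-\bar\zeta s_1(E).$$

By the first equation in (7), $s_1(E)$ is equidistant from three distinct points of $\mathbb T$. Hence $s_1(E)=0$. The second equation then says that $\bar\zeta^2$ is the same for three distinct $\zeta$, which is impossible. ∎

For blocks of size one we use a different criterion. Three functionals are *non-collinear* if no real affine line in the dual space contains them all.

**Lemma VII.4.** *Let $\mathcal S$ be a system on $\mathbb C^n$ with a regular point. Let $\phi_1,\phi_2,\phi_3$ be non-collinear functionals on $\mathbb C^{n+1}$, each with coefficient $1$ at $x[n]$. If $\mathcal S\cup\{\phi_j-\phi_k\}$ is certified for some $j\ne k$, then so is $\mathcal S\cup\{\phi_1,\phi_2,\phi_3\}$.*

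*Proof.* We may assume $k=1$. The restriction of the larger system to $H=\ker\phi_1\cong\mathbb C^n$ is certified.

The functionals $\phi_2-\phi_1$ and $\phi_3-\phi_1$ are either independent over $\mathbb C$, or non-zero and proportional with a non-real ratio. In both cases there is $x\in H$ for which $\phi_2(x)$ and $\phi_3(x)$ are independent over $\mathbb R$. This $x$ has no non-zero flex supported on the last sample. Apply Lemmas VI.3 and VI.2. ∎

## VIII. Proof of Theorem III.1

By Lemma VI.1(b), it suffices to show that $\Omega$ is certified.

For $rL\le N-1$, let $\mathcal S_r$ be the system on $\mathbb C^{rL+1}$ formed by one measurement of section $0$ and the first $2L$ measurements of each of the sections $1,\dots,r$. The system $\mathcal S_0$ measures $|x[0]|^2$ and is certified. Since $W>L$, each of the sections $1,\dots,r$ is a block of size $L$. By Lemma VII.2, every $\mathcal S_r$ has a regular point.

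*(i) $L\ge2$:*

We claim that $\mathcal S_r\cup\{\ell\}$ is certified for every $\ell$ admissible for section $r\geq1$. For $r=1$, this is Lemma VII.2(b) with any $C$. For $r>1$, Lemma VII.3 and induction give a set $C$ for which $\mathcal S_{r-1}\cup\{\ell_C\}$ is certified, and Lemma VII.2(b) applies again.

Suppose $d_0<L$. Then section $K$ is a block of size $d_0$ with $2d_0+1\ge d_0+2$ nodes. Lemma VII.3, the claim and Lemma VII.2(a) show that $\Omega$ is certified.

Suppose $d_0=L$. Then $\Omega=\mathcal S_K\cup\{\phi_{1,R-1}\}$. By the definition of $R$, the first index of section $R-1$ lies in $[N-L,N-1]$. So $\phi_{1,R-1}$ involves $x[N-1]$ but not $x[N-1-L]$. It is therefore admissible for section $K$, and the claim applies.

*(ii) $L=1$:*

Regard $w$ and $x$ as polynomials in $t$. Put $v(t)=w(\omega\kappa t)/w[0]$, with $\kappa\neq0$ chosen so that the coefficient of $t$ is $v_1=1/(\omega-1)$. Define

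$$y(t)=v(t)\,x(\kappa t)\bmod t^N,\qquad g(t)=\frac{v(\omega t)}{v(t)}=1+t+g_2t^2+\cdots.$$

The map $x\mapsto y$ is triangular and invertible. For $1\le r\le N-1$, the functionals $\phi_{1,r}$ and $\phi_{2,r}$ are non-zero multiples of

$$a_r=y_r,\qquad b_r=\sum_{k=0}^rg_k\,y_{r-k}.$$

Some $g_k$ with $k\le2W-2$ is non-real. Otherwise, writing $\bar v$ for the polynomial with conjugated coefficients, we would have

$$v(\omega t)\,\bar v(t)\equiv\bar v(\bar\omega t)\,v(t)\pmod{t^{2W-1}}.$$

Comparing coefficients of $t^{2W-2}$ would make $\omega^{W-1}$ real, contrary to $0<2W-2<N$. Let $s$ be the first index with $g_s\notin\mathbb R$, so that $2\le s\le N-2$.

We construct functionals $f_r$ of $y_0,\dots,y_r$, for $1\le r\le N-1$, with two properties:

- $f_r$ has coefficient $1$ at $y_r$, and $a_r,b_r,f_r$ are non-collinear;
- for $r\ge2$, $f_{r-1}$ is a non-zero multiple of the difference of two of $a_r,b_r,f_r$.

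Let $f_{N-1}=\kappa^{N-1}x[N-1]$, which is a multiple of $\phi_{1,R-1}$. The coefficients of $y_{N-2}$ in $a_{N-1},b_{N-1},f_{N-1}$ are $0,1,-v_1$. These are non-collinear because $v_1\notin\mathbb R$.

For $s-1\le r\le N-2$, let

$$f_r=b_{r+1}-a_{r+1}=\sum_{k=0}^rg_{k+1}\,y_{r-k}.$$

Collinearity would give a real $\theta$ with $g_{k+1}=\theta g_k$ for $1\le k\le r$. Then $g_s$ would be real, which it is not.

The functional $f_{s-1}$ has a non-real coefficient at $y_0$ and real coefficients elsewhere. Suppose $f_r$ has this form, with $2\le r\le s-1$. Both $a_r$ and $b_r$ have real coefficients. The coefficients of $y_{r-1}$ in $f_r-a_r$ and $f_r-b_r$ are real and differ by $1$, so one of them is non-zero. Dividing the corresponding difference by it gives $f_{r-1}$, which has the same form. For $r\le s-1$, a functional of this form is not collinear with the distinct real functionals $a_r$ and $b_r$. This completes the construction.

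Starting from $\mathcal S_0$, Lemma VII.4 shows inductively that $\mathcal S_r\cup\{f_r\}$ is certified. For $r=N-1$, this system is $\Omega$. ∎

## IX. Proof of Theorem III.2

We first treat a section whose whole autocorrelation is known. Beinert and Plonka [16] proved related uniqueness results for the Fourier magnitude supplemented by one time-domain magnitude. Here we need a certificate, and a more general additional functional.

**Lemma IX.1.** *Let $d\ge1$, let $\mathcal T$ consist of at least $2d+1$ distinct nodes on $\mathcal P_d$, and let $\ell$ be a functional on $\mathcal P_d$.*

*(a) $\mathcal T$ has a regular point.*

*(b) If $|\ell(zq)|\ne|\ell(q)|$ for some $q\in\mathcal P_{d-1}$, then for every $\zeta\in\mathbb T$ the system $\mathcal T\cup\{\ell\}$ has a regular point that vanishes at $\zeta$.*

*(c) If $\ell_0=0$ and $\ell_d\ne0$, then $\mathcal T\cup\{\ell\}$ is certified.*

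*Proof.* By trigonometric interpolation, the span of $\mathcal T$ contains $|p(z)|^2$ for every $z\in\mathbb T$. A flex at $p=1$ is imaginary on $\mathbb T$, and hence constant. This proves (a).

For (b), the inequality holds for generic $q$, so we may choose $q$ with no zeros in the closed disc. Let $p=(z-\zeta)q$. Applying (4) to $h/q$ shows that every flex has the form $h=iap+b(z+\zeta)q$ with $a,b$ real. Then

$$0=\operatorname{Re}\big(\overline{\ell(p)}\ell(h)\big)=b\,\big(|\ell(zq)|^2-|\ell(q)|^2\big),$$

so $b=0$.

For (c), let $k\ge1$ be the least index with $\ell_k\ne0$. Consider the polynomials

$$A(\zeta)=\ell\big(z(z-\zeta)^{d-1}\big),\qquad B(\zeta)=\ell\big((z-\zeta)^{d-1}\big).$$

The first has a non-zero constant term and degree exactly $d-k$. The second has smaller degree or is zero. So the Fourier coefficients of order $d-k$ of $|A|^2$ and $|B|^2$ differ, and we can fix $\zeta\in\mathbb T$ with $|A(\zeta)|\ne|B(\zeta)|$.

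Put $V_j=(z-\zeta)^j\mathcal P_{d-j}\cong\mathcal P_{d-j}$. Under this identification, the span of $\mathcal T|_{V_j}$ again contains the form of every node, including $\zeta$. For $j<d$, the restriction of $\ell$ satisfies (b) with $q=(z-\zeta)^{d-j-1}$. So $V_{j+1}$ contains a regular point of the system on $V_j$. Since $V_d$ is a line, repeated use of Lemma VI.2 proves (c). ∎

We now prove part 1 of the theorem. The shifts $rL$ run through all multiples of $\alpha$ modulo $N$. After cyclically relabelling the samples and reordering the sections, section $j$ covers $j\alpha,\dots,j\alpha+W-1$ modulo $N$.

Put $J=\lceil(N-W)/\alpha\rceil$ and $d=N-W-(J-1)\alpha$. Take the first $2W-1$ frequencies in section $0$, the first $2\alpha$ in each of the sections $1,\dots,J-1$, and the first $2d+1$ in section $J$. The total is $2N$.

Let $\mathcal S_j$ be the system formed by sections $0,\dots,j$. Sections $1,\dots,J-1$ are blocks of size $\alpha$. Section $J$ is a block of size $d$, with any wrapped terms absorbed into $\psi_z$ in (6). By Lemmas IX.1(a) and VII.2, every $\mathcal S_j$ has a regular point.

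We show by induction that, for $0\le j<J$, the system $\mathcal S_j\cup\{\ell_C\}$ is certified for some $\ell_C$ of section $j+1$.

For $j=0$, section $1$ does not wrap, because $W+\alpha\le N$. So each of its $\ell_C$ involves $x[W-1]$ but not $x[0]$, and Lemma IX.1(c) applies.

If $\alpha\ge2$, the induction step follows from Lemmas VII.3 and VII.2(b). The wrapped terms of section $J$ do not affect Lemma VII.3. They involve only indices below $\alpha-d$, whereas admissibility for section $J-1$ concerns indices at least $N-d-1-\alpha\ge\alpha-d$.

If $\alpha=1$, no section in use wraps. Scale the two functionals of section $j$, and any $\ell_C$ of section $j+1$, to have coefficient $1$ at $x[j+W-1]$. Their coefficients at $x[j]$ are $b\,\omega^{W-1}$, $b\,\omega^{2(W-1)}$ and $0$, where $b=w[W-1]/w[0]$. These are non-collinear, because $0<2W-2<N$ implies $\omega^{W-1}\notin\mathbb R$. Lemma VII.4 gives the induction step.

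Finally, Lemma VII.2(a) shows that $\mathcal S_J$ is certified, and Lemma VI.1(b) proves part 1.

For part 2, take a non-vanishing window of length $\alpha+1\le(N+1)/2$ and pad it with zeros to length $W$. The $2N$ measurements constructed above for the short window are certified. They depend polynomially on the real and imaginary parts of the $W$ window entries, so Lemma VI.1(c) applies. ∎

## X. Proof of Theorem IV.1

Write $x=x_0$. We say that (2) is *exact on* an interval $I$ if every feasible $X$ satisfies $X[j,k]=x[j]\overline{x[k]}$ for all $j,k\in I$.

### A. Exactness propagates

The incremental strategy below is that of [1]. The linearization behind the count $4d-1$ is that of [4, Section IV].

**Lemma X.1.** *The following holds for almost all $x$. Suppose (2) is exact on $I$. Suppose a section has support $I_0\cup I_1$, where $I_0\subseteq I$, the set $I_1$ is an interval of $d$ indices adjacent to $I$, and $|I_0|\ge d$. If $M\ge4d-1$, then (2) is exact on $I\cup I_1$.*

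*Proof.* We may assume that $x$ has no zero entry. Let $X$ be feasible, fix $k\in I$, and put $\xi=Xe_k/\overline{x[k]}$. Then $\xi=x$ on $I$. The Schur complement $X'=X-\xi\xi^*$ is positive semidefinite with zero diagonal on $I$, so its rows and columns indexed by $I$ vanish.

Let $u$ be the shifted window, and write $\phi_z(y)=\sum_nu[n]y[n]z^n$. On $\mathbb T$, put

$$s=\phi_z(x),\qquad h=\phi_z(\xi-x),\qquad Q=|h|^2+\phi_zX'\phi_z^*.$$

The exponents of $h$ lie in $I_1$, and $Q$ is a real trigonometric polynomial of degree at most $d-1$. The constraints say that $2\operatorname{Re}(\bar sh)+Q$ vanishes at $M$ nodes.

Regard $h$ and $Q$ as independent unknowns in this real linear system. Take $s$ to be the monomial whose exponent lies in $I_0$ at distance $d$ from $I_1$. Then $\bar sh$ occupies the frequencies $d,\dots,2d-1$, or their negatives. So $2\operatorname{Re}(\bar sh)+Q$ has degree at most $2d-1$ and at least $4d-1$ zeros, which forces $h=Q=0$.

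A maximal minor of the linear system is therefore a non-zero polynomial in the real coordinates of $x$. There are finitely many choices of the section and of $I_1$, so $h=Q=0$ in all cases for almost all $x$. Then $\xi=x$ on $I_1$. The constant coefficient of $Q$ gives $\sum_{n\in I_1}|u[n]|^2X'[n,n]=0$, so $X'$ vanishes on $I_1$ as well. ∎

If $L=1$, section $0$ gives exactness on $\{0\}$, and the lemma proves the theorem with probability one. In general, adjacent sections share $W-L\ge L$ indices and $M\ge4L-1$. So, for almost all $x$, exactness on the support of a run of consecutive untruncated sections spreads in both directions to the whole signal.

### B. Exactness holds somewhere

Any $J$ consecutive untruncated sections define a system on $\mathbb C^n$, where $n=W+(J-1)L$. This system does not depend on the position of the sections.

**Lemma X.2.** *Let $L\geq2$. In either case of Theorem IV.1, for a suitable null set $\mathcal E$, there are $J$ and a non-empty open set $U\subset\mathbb C^n$, independent of $N$ and $M$, such that for all large $N$ every point of $U$ is regular for this system and has a certificate.*

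Assume the lemma for now. Suppose $x|_I\in U$, where $I$ is the support of such a run, and let $D$ be the certificate. Every feasible $X$ satisfies $\operatorname{trace}(D\,X[I,I])=0$. So $X[I,I]$ is a multiple of $x|_I(x|_I)^*$. The multiple is $1$, because some measurement is non-zero at a regular point. Thus (2) is exact on $I$.

There are at least $\lfloor N/(n+L)\rfloor$ disjoint supports of this kind. The events $x|_I\in U$ are independent, and they have a common probability $\beta>0$. By Part A, the failure probability is at most $(1-\beta)^{\lfloor N/(n+L)\rfloor}$. This proves the theorem.

### C. Proof of Lemma X.2

*(i) $M\ge2W-1$:*

Take $J=2$. By interpolation, the span of the system does not depend on $N$ or $M$. The second section is a block of size $L$ with at least $2L+1$ nodes. Each of its $\ell_C$ involves the last sample of the first section but not the first sample. By Lemmas IX.1 and VII.2(a), the system is certified. Lemma VI.1(a) provides $U$.

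*(ii) $4L\le M<2W-1$:*

Here $W\ge2L+1$. Put $d=L+1$ and $J=W-L-1\ge2$. Then $n=Jd+1$ and $2d+1\le4L$.

For any complex $J\times n$ array $\Gamma$, let $s_r(z)=\sum_k\Gamma_{r,k}\,x[k]\,z^k$ for $0\le r<J$. Let $\mathcal J(\Gamma)$ be the system of forms

$$x\longmapsto \partial_\theta^{\,\nu}\,|s_r(e^{i\theta})|^2\Big|_{\theta=0},\qquad 0\le r<J,\quad 0\le\nu\le2d.$$

Our sections correspond to $\Gamma^w_{r,k}=w[rL+W-1-k]$. Take divided differences of their measurements in $\theta$, at the points $-2\pi m/N$ with $m\le 2d+1$. After multiplication by $\nu!$, these converge to $\mathcal J(\Gamma^w)$ as $N\to\infty$. By Lemma VI.1(a), it suffices to show that $\mathcal J(\Gamma^w)$ is certified for almost all $w$.

List the $n-1$ functionals $s_r^{(\nu)}(1)$, with $0\le\nu<d$, in order of decreasing $r$ and then increasing $\nu$. Let $V_j$ be the common kernel of the first $j$. Call $\Gamma$ *good* if these functionals are independent and, for $0\le j\le n-2$, the space $V_{j+1}$ contains a regular point of $\mathcal J(\Gamma)|_{V_j}$. We use three properties of good arrays.

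First, if $\Gamma$ is good, then $\mathcal J(\Gamma)$ is certified. Indeed, if $s_r^{(\nu)}(1)$ is the functional that cuts $V_{j+1}$ out of $V_j$, then on $V_j$ the form of order $2\nu$ is a positive multiple of $|s_r^{(\nu)}(1)|^2$. So Lemma VI.2 applies repeatedly, starting from the line $V_{n-1}$.

Second, goodness is unchanged when rows or columns of $\Gamma$ are multiplied by non-zero scalars.

Third, for each good array there is a real polynomial in $\Gamma$, non-zero at that array, whose non-vanishing implies goodness. To see this, complete the $n-1$ functionals to a basis by one fixed functional. The dual basis is rational in $\Gamma$. In these coordinates the $V_j$ are fixed subspaces, and regularity of the chosen points is the non-vanishing of finitely many minors that are rational in $\Gamma$.

It is therefore enough to find one window $w$ for which $\Gamma^w$ is good. We obtain it from a simpler array.

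Let $\Gamma^0_{r,k}=1$ for $rd\le k\le(r+1)d$, and let all other entries be zero. We claim that $\Gamma^0$ is good. Here $s_r=z^{rd}q_r$ with $q_r\in\mathcal P_d$. The derivatives of order at most $2d$ determine $|q_r|^2$ on $\mathbb T$, so the span of the system contains the form of every node for every $q_r$.

The listed functionals all vanish exactly when $q_r=x[rd](1-z)^d$ for every $r$. This defines a line, so they are independent. At the step indexed by $(r,\nu)$, the samples beyond $(r+1)d$ are determined by the earlier ones, and $q_r=(z-1)^\nu p$ with $p\in\mathcal P_{d-\nu}$. We need a regular point with $p(1)=0$.

- If $r\ge1$, the system formed by rows $0,\dots,r-1$ has a regular point, by Lemmas IX.1(a) and VII.2. Apply Lemma VI.3 to the projection onto $x[0],\dots,x[rd]$, using Lemma VII.1(a) with $\zeta=1$.
- If $r=0$, the span contains the form of every node for $p$. Row $1$ also measures the magnitude of $x[d]$, which is the coefficient of $z^{d-\nu}$ in $p$. Apply Lemma IX.1(b) with $q=z^{d-\nu-1}$ and $\zeta=1$.

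This proves the claim.

Finally, take $w[W-1-k]=\epsilon^{k^2}$. Then $\Gamma^w_{r,k}=\epsilon^{(k-rL)^2}$ for $rL\le k\le rL+W-1$. Define $f(0)=0$ and

$$f(k+1)-f(k)=2L\lfloor k/d\rfloor-2k-1.$$

The function $e_r(k)=(k-rL)^2+f(k)$ has increments $2L(\lfloor k/d\rfloor-r)$. So it attains its minimum exactly on $[rd,(r+1)d]$. This interval lies inside $[rL,rL+W-1]$, because $r\le W-L-2$.

Multiply column $k$ of $\Gamma^w$ by $\epsilon^{f(k)}$, and divide row $r$ by $\epsilon^{\min e_r}$. The resulting array converges to $\Gamma^0$ as $\epsilon\to0$. By the second and third properties, $\Gamma^w$ is good for small $\epsilon>0$. Since $\Gamma^w$ is linear in $w$, the third property shows that it is good for all $w$ outside a set $\mathcal E$ of measure zero. ∎
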